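\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Minimal identities for supermatrices]
{Minimal polynomial identities for supermatrices over the Grassmann algebra}
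\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.\ M.\ Samoilov conjectured that, in characteristic zero, the least degree of a polynomial identity of the verbally prime algebra $M_{a,b}$, $a\ge b$, is $2ab+2a+b$. The case $b=0$ is the Amitsur--Levitzki theorem. We prove the conjecture for every $b$ and all $a$ exceeding a fixed polynomial in $b$.
\end{abstract}

\maketitle

\section{Notations}
The base field has characteristic zero. The multilinear identities that we study are the solutions of linear equations with rational coefficients, so we may take it to be $\C$. Let $E=E_0\oplus E_1$ be the Grassmann algebra of countable rank. For $a\ge b\ge0$, put
\[M_{a,b}=\begin{pmatrix}M_{a\times a}E_0&M_{a\times b}E_1\\ M_{b\times a}E_1&M_{b\times b}E_0\end{pmatrix}.\]
Supermatrices obey the usual sign rule, and $\str$ is the supertrace.

For a Young diagram $\la$ with $N$ boxes, $S^\la$ is the irreducible $\Sy_N$-module, $I_\la\subseteq\C\Sy_N$ is the corresponding two-sided ideal, and $S_\la$ is the Schur functor. The \emph{support} of $f\in\C\Sy_N$ is the set of those $\la$ for which $f$ has a nonzero component in $I_\la$. The Frobenius coordinates and the diagonal hook lengths of $\la$ are
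\[\alpha_i=\la_i-i,\qquad\beta_i=\la'_i-i,\qquad\ell_i(\la)=\alpha_i+\beta_i+1.\]

We put $r=b+1$ and $h=a-b$. Let $\Ga$ be the union of the $(a+1)\times r$ rectangle and its transpose. It has $N_0=r^2+2rh$ boxes, and $\ell_r(\Ga)=2h+1$. A quantity is called \emph{bounded} if it is at most a fixed polynomial in $r$, whatever $a$ is. We say that $a$ is \emph{large} if it exceeds a suitable bounded quantity.

\section{Minimal identities}
By the Amitsur--Levitzki theorem \cite{AL}, the least degree of a polynomial identity of $n$-square matrices over a field is $2n$. P.\ E.\ Frenkel \cite{F}, and then B.\ A.\ Bal\'azs and Sz.\ M\'esz\'aros \cite{BM}, sought its analogue for standard identities of matrices over a Grassmann algebra of finite rank. In infinite rank, one meets the algebras $M_nE$ and $M_{a,b}$. Together with the ordinary matrix algebras, they generate the nontrivial verbally prime varieties of A.\ R.\ Kemer \cite{Ke}. They satisfy no standard identity (if $b\ge1$), and the question is the least degree of an arbitrary identity.

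L.\ M.\ Samoilov \cite{Sa} constructed an identity of $M_{a,b}$ of degree $2ab+2a+b$ and conjectured that there is none of lower degree. This holds for $M_{1,1}$ by A.\ P.\ Popov \cite{Po}, and for $M_{2,1}$ by U.\ Vishne \cite{V}. We know of no other case with $b\ge1$ that has been settled. We shall prove

\begin{Th}\label{main}
There is an absolute constant $c$ such that, for all $b\ge0$ and $a\ge(b+2)^c$, the least degree of a polynomial identity of $M_{a,b}$ is
\[2ab+2a+b.\]
\end{Th}

The trace identities of Yu.\ P.\ Razmyslov \cite{R2} attach to an identity of degree $N-1$ a set of diagrams with $N$ boxes, all containing $\Ga$. The diagonal hook lengths of $\Ga$ decrease in steps of $2$. We show that, since our identity involves no traces, the first $r$ hook lengths of one of its diagrams must decrease in steps of at least $4$. This accounts exactly for the difference between $N_0$ and the conjectured value $r(2a+1)$ of $N$.

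To get there, we first prove that an identity of low degree may be taken to be alternating in almost all variables. As in the proofs of the Amitsur--Levitzki theorem by S.\ Rosset \cite{Ro} and C.\ Procesi \cite{Pr}, these variables can be merged into one odd matrix. We then diagonalize this matrix.

\section{Trace identities}
Let $W$ be a superspace with a basis of even and odd \emph{letters}. Let $\cA$ be the free supercommutative algebra on the symbols $\str(w)$, where $w$ is a nonempty word, subject to $\str(uv)=(-1)^{|u||v|}\str(vu)$. A monomial of $\cA$ is \emph{decomposable} if it has at least two factors $\str$. The part of degree $N$ in $\cA$ is $\C\Sy_N\otimes_{\Sy_N}W^{\otimes N}$, where $\Sy_N$ acts on $\C\Sy_N$ by conjugation and cycles correspond to supertraces. The ideals $I_\la$ thus give a decomposition $\cA=\bigoplus\cA_\la$.

The $I_\la$ are orthogonal for the inner product that makes the permutations orthonormal. A conjugation submodule of $\C\Sy_N$ isomorphic to $S^\kappa$ yields, through this inner product, a space of functionals on $\cA$ dual to $S_\kappa W$. If one of them is nonzero in degree $n$ in an odd letter, then $\kappa'_1\ge n$. Conversely, if $\kappa'_1\ge N-k$, then, for suitable $W$, one of them is nonzero in degree $N-k$ in an odd letter and degree $1$ in each of $k$ even letters.

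For a superspace $V$, let $\cO(V)$ be the ring of polynomials in the entries of generic matrices on $V$, one for each letter and of the same parity. The group $\GL(V)$ multiplies all these matrices simultaneously on the left or on the right. The isotypic components for these two actions are labelled by Young diagrams, called the left and right \emph{types}. The word \emph{invariant} refers to conjugation. We use three groups of known facts.

\medskip
(A) \cite{BR,R2,Se}. Evaluation maps $\cA$ onto the invariants in $\cO(V)$. More generally, the invariants of a block diagonal subgroup are spanned by products of supertraces of products of blocks. We have $S_\la\C^{p|q}\ne0$ if and only if $\la_{p+1}\le q$. If $S_\la V=0$, then $\cA_\la$ maps to zero. Otherwise it maps injectively, to elements of left and right type $\la$. Also, $S_\la(V\oplus V')=\bigoplus_\mu S_\mu V\otimes S_{\la/\mu}V'$.

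\medskip
From now on, $V=\C^{r|r}$ and $G=\GL(V)$.

\medskip
(B) \cite{BR,Kac}. If $\mu$ has exactly $r$ diagonal boxes, then the character of $S_\mu V$ is
\begin{equation}\label{char}
s_{\alpha-\rho}(x_1,\dots,x_r)\,s_{\beta-\rho}(y_1,\dots,y_r)\prod_{i,i'=1}^r(x_i+y_{i'}),
\end{equation}
where $\rho=(r-1,\dots,1,0)$. The module $S_\mu V$ is typical. It is therefore projective and injective, and, up to parity, it is the only irreducible rational module with its central character.

\medskip
(C) \cite{AH,SZ}, \cite[5.3.1]{W}. The Berezin--Haar integral $\int_G$ is left and right invariant. It maps each rational $G$-module naturally to its invariants. This map is onto for $\C[G]$, hence for every injective module. The Fubini formula $\int_G=\int_{G/H}\int_H$ holds for a block diagonal subgroup $H$. The integral of a holomorphic section of the Berezinian over a cycle depends only on the homology class of the underlying ordinary cycle.

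\medskip
Let $\cF\subseteq\C\Sy_N$ consist of the linear combinations of $N$-cycles whose support consists of diagrams containing $\Ga$. It is stable under conjugation. The sign argument in the next lemma goes back to Razmyslov \cite{R1}.

\begin{Lemma}\label{start}
If $M_{a,b}$ has a nonzero multilinear identity of degree $N-1$, then $\cF\ne0$.
\end{Lemma}

\begin{proof}
If $p$ is the identity, then $\str(px_N)$ corresponds to a nonzero combination $f$ of $N$-cycles that vanishes on $\C^{a|b}$. By (A), every diagram in its support contains the $(a+1)\times r$ rectangle. The sign character is constant on the $N$-cycles, so the support is closed under transposition.
\end{proof}

In the next three sections, we assume that $a$ is large and that $N=N_0+e$ with $0\le e\le r^2$.

\section{Alternating variables}
We view $\cF$ as an $\Sy_N$-module under conjugation.

\begin{Pro}\label{alt}
If $S^\kappa$ occurs in $\cF$, then $N-\kappa'_1$ is bounded.
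\end{Pro}

We begin with the single diagram $\Ga$, but we allow a few cycles.

\begin{Lemma}\label{few}
Let $m$ be bounded. Suppose that a conjugation submodule of $I_\Ga$ isomorphic to $S^\kappa$ involves only permutations with at most $m$ cycles. Then $N_0-\kappa'_1$ is bounded.
\end{Lemma}

\begin{proof}
As $I_\Ga$ embeds in $(\End V)^{\otimes N_0}$, we have $S_\kappa W\ne0$ for $W=\C^{2r^2|2r^2}$. Take a nonzero functional $\phi$ coming from the given submodule. By (A), we may regard it as a functional on the invariants in $\cO=\cO(V)$. Put $\psi=\phi\circ\int_G$, where $G$ acts by conjugation. By (B) and (C), we have $\psi\ne0$, and $\psi$ vanishes on all left types other than $\Ga$. It also vanishes on $\tau^{m+1}\cO$, where $\tau$ is either $\str(x)$ for an even letter $x$, or $\str(xx')$ for odd letters $x,x'$.

For a complex matrix $g=\diag(g_+,g_-)$ and $\Psi\in\cO$, let $\Psi^g$ be the result of replacing each letter $x$ by $gx$. The function $g\mapsto\psi(\Psi^g)$ is a matrix coefficient of $S_\Ga V$. By \eqref{char}, it is $(\det g_+\det g_-)^h$ times a polynomial of degree $r^2$. If $\Psi$ is divisible by $\tau^{m+1+r^2}$, then all derivatives of order at most $r^2$ of this function vanish at $g=1$, so the function is zero. Hence
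\[\psi\left((\tau^g)^{m+1+r^2}\cO\right)=0\]
for invertible $g$, and by continuity for all $g$.

Let $B,C$ be the upper right and lower left blocks of an odd letter $x$, and $B',C'$ those of $x'$. These blocks have even entries. Take each of $g_+$ and $g_-$ to be zero or a matrix unit. Up to sign and modulo odd coordinates, we obtain as $\tau^g$ all even entries of the even letters, and all elements
\begin{equation}\label{minor}B_pC'_q-B'_pC_q,\end{equation}
where $p$ and $q$ are arbitrary positions in the blocks. Let $\mathfrak a$ be the ideal generated by these elements and by the odd coordinates. It has boundedly many generators, so $\psi(\mathfrak a^\nu)=0$ for a bounded $\nu$.

Choose $n<\nu$ with $\psi(\mathfrak a^n)\ne0=\psi(\mathfrak a^{n+1})$. Then $\psi(\Theta\Psi)\ne0$ for a product $\Theta$ of $n$ generators and a monomial $\Psi$, of degree at least $N_0-2\nu$, in the entries of the blocks $B$ and $C$ of the odd letters. By \eqref{char}, at least $rh>2\nu$ row indices in $\Theta\Psi$ are even and at least $rh$ are odd. Hence both kinds of entries occur in $\Psi$. By \eqref{minor}, the class of $\Psi$ modulo $\mathfrak a$ is then a symmetric function of the letters from which its factors are taken. So we may take all factors from the same linear combination of odd letters. After a change of basis in $W$, the functional $\phi$ is nonzero in degree at least $N_0-2\nu$ in one odd letter.
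\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt}]
Let $\cF_1\subseteq\cF$ be isomorphic to $S^\kappa$, and let $P\in\C\Sy_{N_0}$ be the unit of $I_\Ga$. The sum of the $\Sy_N$-conjugates of $P$ acts as a nonzero scalar on $S^\la$ whenever $\la\supseteq\Ga$. Hence $fP\ne0$ for some $f\in\cF_1$.

Let $\res:\C\Sy_N\to\C\Sy_{N_0}$ delete the permutations outside $\Sy_{N_0}$. We have $f=\sum_\pi\pi^{-1}\res(\pi f)$, summed over coset representatives. These can be chosen to be products of at most $e$ transpositions and to fix at least $N_0-e$ of the first $N_0$ points. So, for one such $\pi$, the map
\begin{equation}\label{map}\cF_1\to I_\Ga,\qquad f\mapsto\res(\pi f)P\end{equation}
is nonzero. It commutes with conjugation by a copy of $\Sy_{N_0-e}$.

The permutations in $\res(\pi f)$ have at most $e+1$ cycles. Each $\mu$ in its support arises from $\Ga$ by moving at most $e$ boxes. The contents of the boxes removed and added lie in a fixed set $\Sigma$ of bounded size, since $\Ga$ has at most two corners. Let $n_t(\mu)$ be the number of boxes of content $t$. The integer
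\[\Delta(\mu)=\sum_{t\in\Sigma}(n_t(\mu)-n_t(\Ga))^2\]
is at most $4e^2$, and it vanishes only for $\mu=\Ga$. By Lagrange interpolation on $\Sigma$, it is given by a symmetric polynomial of bounded degree in the contents of $\mu$. So is $\prod_{n=1}^{4e^2}(1-\Delta(\mu)/n)$. Thus, in \eqref{map}, we may replace $P$ by a polynomial of bounded degree in the Jucys--Murphy elements, which are sums of transpositions.

It follows that the image of \eqref{map} involves only permutations with boundedly many cycles. By Lemma~\ref{few}, every constituent of the $\Sy_{N_0}$-module that it generates has all but boundedly many boxes in the first column. One of them shares an $\Sy_{N_0-e}$-constituent with $S^\kappa$, and the claim follows.
\end{proof}

\section{Diagonalization}
Suppose that $\cF\ne0$. By Proposition~\ref{alt}, there is a bounded $k$ and a functional $\phi\ne0$ on the part of $\cA$ that has degree $N-k$ in an odd letter $X$ and is linear in even letters $y_1,\dots,y_k$, such that
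\begin{itemize}
\item $\phi$ vanishes on the decomposable monomials,
\item $\phi$ vanishes on $\cA_\la$ unless $\la\supseteq\Ga$.
\end{itemize}
Let $\bar\la$ be the union of the first $r$ diagonal hooks of $\la$. Let $j\le e$ be the maximum of $|\la/\bar\la|$ over the $\la$ with $\phi(\cA_\la)\ne0$, and let $\Lambda$ be the set of the $\bar\la$ for which it is attained. Every $\mu\in\Lambda$ contains $\Ga$ and has $r$ diagonal boxes.

Put $V_0=\C^{j|0}$. We evaluate the letters on $V\oplus V_0$, taking the $y_s$ generic and $X=X_V\oplus X_0$ generic block diagonal. The \emph{order} of a monomial in the entries is half the number of its row and column indices that belong to $V_0$. Let $\cP$ be the space of polynomials of order $j$ that have degree $N-k$ in $X$ and are linear in each $y_s$. The group $G$ acts on it from both sides.

\begin{Lemma}\label{bar}
There is a $\GL(V_0)$-invariant functional $\bar\phi$ on $\cP$ with the following properties.

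{\rm(a)} It vanishes on each isotypic component, unless the left and right types are the same $\mu\in\Lambda$. For each $\mu\in\Lambda$, it is nonzero on some $G$-invariant of type $\mu$.

{\rm(b)} If the value of $\Psi\in\cA$ has no terms of order less than $j$, and $\bar\Psi$ is its part of order $j$, then $\phi(\Psi)=\bar\phi(\bar\Psi)$.
\end{Lemma}

\begin{proof}
First let $X$ be fully generic. If $|\la/\bar\la|\le j$, then the value of a nonzero $\Psi\in\cA_\la$ can be read as a nonzero, hence injective, homomorphism from $S_\la(V\oplus V_0)$. By the branching rule in (A), its lowest order is $|\la/\bar\la|$, and its lowest part has type $\bar\la$ on both sides. If $|\la/\bar\la|>j$, then there are no terms of order at most $j$. Terms coming from different $\la$ cannot cancel, as they have different types for $\GL(V\oplus V_0)$.

Setting the off-diagonal blocks of $X$ to zero does not change the lowest order of an invariant. Indeed, invert $X_V$ and complete with respect to the order. Since $X_0$ has positive order, $X$ can be conjugated to block diagonal form, order by order, by a matrix whose diagonal blocks are identity matrices. Each new entry of each letter has order at least that of the old one.

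Hence the $\Psi$ in (b) are those in the sum of the $\cA_\la$ with $|\la/\bar\la|\ge j$, and $\bar\Psi$ determines the components with $|\la/\bar\la|=j$. So (b) defines $\bar\phi$ on a subspace of $\cP$. We extend it type by type and average over $\GL(V_0)$.
\end{proof}

Write $V=V_1\oplus\dots\oplus V_r$ with $V_i=\C^{1|1}$, and put $H=\prod_{i=1}^r\GL(V_i)$. Let $\cX$ be the supermanifold of invertible odd matrices on $V$. Let $\cS\subseteq\cX$ consist of the block diagonal ones,
\[X_V=X_1\oplus\dots\oplus X_r,\qquad X_i=\begin{pmatrix}\xi_i&B_i\\C_i&\eta_i\end{pmatrix}.\]
We integrate over $\cX$ with the flat Berezin measure, the two off-diagonal blocks running over $U(r)\times U(r)$. We integrate over $\cS$ in the same way, with $|B_i|=|C_i|=1$. These integrals are invariant under left and right multiplication by $G$ and by $H$ respectively. We need a version of Weyl's integration formula.

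\begin{Lemma}\label{weyl}
With a suitable normalization of the invariant integral on $G/H$, every regular function $F$ on $\cX$ satisfies
\[\int_\cX F=\int_{G/H}\int_\cS F(gX_Vg^{-1}).\]
\end{Lemma}

\begin{proof}
Consider the conjugation map $G\times_H\cS\to\cX$. By equivariance, its Jacobian may be computed at $g=1$. There it is the Berezinian of the odd map $\zeta\mapsto[\zeta,X_V]$ on $\mathfrak n_+\oplus\mathfrak n_-$, where $\mathfrak n_\pm$ are the strictly upper and lower block triangular matrices. This map is invertible when the $B_iC_i$ are distinct. The supertrace form identifies the map on $\mathfrak n_-$, up to sign, with the transpose of the map on $\mathfrak n_+$ with the parities reversed. The two Berezinians therefore cancel, and the Jacobian is a constant $\pm1$.

Let $g$ run over $U(r)\times U(r)$, and let $|B_i|=R_i$ and $|C_i|=1$. For $R_i=1$, the resulting cycle maps onto $U(r)\times U(r)$ with degree $r!$, as in the classical formula. Its homology class does not depend on the $R_i$. For distinct $R_i$, it lies where the conjugation map is a local isomorphism, so we may change variables. The inner integral is independent of the $R_i$.
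\end{proof}

We have $\cP\subseteq\C[\cX]\otimes U$, where $U$ is the space of polynomials of order $j$ in the entries of $X_0$ and the $y_s$ that are linear in each $y_s$. Integration over $\cX$ gives a nondegenerate pairing $(\ ,\ )$ between $\C[\cX]\otimes U^*$ and $\C[\cX]\otimes U$. Integration over $\cS$ gives another pairing $(\ ,\ )_\cS$. We may write $\bar\phi=(\Phi,\cdot)$ with a $\GL(V_0)$-invariant $\Phi$. We discard the components of $\Phi$ whose central characters are not needed by Lemma~\ref{bar}(a). By (B), the $G\times G$-module $\cM$ generated by $\Phi$ is then a direct sum of duals of modules with left and right type $\mu$, where $\mu\in\Lambda$.

For an $H$-invariant $\Theta\in\C[\cS]\otimes U$, define
\begin{equation}\label{tilde}\tphi(\Theta)=\int_{G/H}(g^{-1}\Phi,\Theta)_\cS,\end{equation}
where $g$ acts by conjugation. By Lemma~\ref{weyl},
\begin{equation}\label{restr}\bar\phi(\Psi)=\tphi(\Psi|_\cS)\qquad\text{for $G$-invariant }\Psi\in\cP.\end{equation}
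The permutations of $V_1,\dots,V_r$ are deck transformations of the conjugation map and preserve the class of the cycle used above. So $\tphi$ is unchanged by them.

The left \emph{weight} of a monomial in the entries is $(w_1,\dots,w_r)$, where $w_i$ counts its row indices in $V_i$. The right weight counts column indices. For $H$-invariants, the two agree. By \eqref{tilde}, $\tphi$ is supported on the weights of the modules $S_\mu V$, $\mu\in\Lambda$. By \eqref{char}, these satisfy $w_i>2h$ for all $i$.

We now describe the $H$-invariants. A monomial of $\cA$ is a product of factors $\str(X^{n_1}y_{s_1}X^{n_2}y_{s_2}\cdots)$ and $\str(X^n)$. The displayed powers of $X$, possibly with exponent $0$, are its \emph{slots}. A \emph{coloured monomial} is obtained by giving each slot a colour $i\in\{0,\dots,r\}$, replacing $X$ by $X_i$ there, and replacing each $y_s$ by the block that fits. We allow negative exponents in nonzero colours. The value on $\cS$ of a monomial of $\cA$ is the sum of its colourings. We apply $\tphi$ only to coloured monomials of order $j$.

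Put $\vartheta_i=\str X_i$. For $i\ge1$, direct multiplication shows that
\begin{equation}\label{square}
X_i^2=B_iC_i+(\text{a matrix whose entries are multiples of }\vartheta_i).
\end{equation}
Let $u_s$ be the operator that raises the exponent in slot $s$ by $2$. Since $\vartheta_i^2=0$, we get three consequences.
\begin{enumerate}
\item[(i)] If the slots $s$ and $t$ have the same nonzero colour, then $(u_s-u_t)^2$ annihilates the coloured monomial.
\item[(ii)] Each $\str(X_i^n)$, $i\ge1$, is a multiple of $\vartheta_i$. So a nonzero coloured monomial of order $j$ has at most $k+r+j$ slots.
\item[(iii)] Fix the weight, the exponents in colour $0$, and the parities of all exponents. The coloured monomial is then an affine function of the exponents in each colour. If $\tphi$ is nonzero for some choice of them, then, as $w_i>2h$, it is nonzero for a choice in which they all exceed any given bounded number.
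\end{enumerate}

\begin{Lemma}\label{dec}
The functional $\tphi$ vanishes on decomposable coloured monomials.
\end{Lemma}

\begin{proof}
Suppose that $\Psi$ is decomposable and $\tphi(\Psi)\ne0$. All colours $1,\dots,r$ occur in $\Psi$. Varying only the exponents in these colours, we may assume that the weight of $\Psi$ is lexicographically maximal, and, by (iii), that these exponents exceed the bounded numbers needed below. Put
\[\Pi=\prod_su_s^{j+1}\prod_{\{s,t\}}(u_s-u_t)^2,\]
where $s$ runs over the slots of nonzero colour in the first product, and $\{s,t\}$ runs over the pairs of slots of different colours in the second. Let $\Pi_0$ be $\Pi$ with $u_s=0$ for the slots of colour $0$. It has a unique monomial of lexicographically least weight. Write $\Psi$ as this monomial applied to a coloured monomial $\Psi_0$. By maximality, $\tphi(\Pi_0\Psi_0)=\tphi(\Psi)$.

Forget the colours in $\Pi\Psi_0$ to get $\Psi_1\in\cA$, and expand $\Psi_1$ on $\cS$ as a sum over new colourings. If a slot of nonzero old colour gets colour $0$, then the order exceeds $j$. Otherwise, by (i), we get zero unless slots of different old colours receive different new colours. As there are only $r$ nonzero colours, the new colouring is then the old one up to a permutation of $1,\dots,r$.

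Thus $\Psi_1$ has no terms of order less than $j$ on $\cS$. The same holds on $\cX$, because a generic $X_V$ is conjugate to an element of $\cS$. By Lemma~\ref{bar}(b) and \eqref{restr},
\[\phi(\Psi_1)=r!\,\tphi(\Pi_0\Psi_0)\ne0.\]
But $\Psi_1$ is a combination of decomposable monomials, a contradiction.
\end{proof}

\section{Hook lengths}
Let $w=(w_1,\dots,w_r)$ be the lexicographically largest of the vectors $(\ell_1(\mu),\dots,\ell_r(\mu))$, $\mu\in\Lambda$. By \eqref{char}, it is the largest weight of any $S_\mu V$ with $\mu\in\Lambda$, and it occurs only if $\mu$ has hook lengths $w$. Theorem~\ref{main} will follow from

\begin{Pro}\label{gap}
We have $w_i-w_{i+1}\ge4$ for $1\le i<r$.
\end{Pro}

Let $L_z$ and $R_z$ be the derivations given by $x\mapsto zx$ and $x\mapsto xz$ on all letters $x$. For $\Phi'\in\cM$, let $\Phi'_w$ be the component that pairs with left and right weight $w$. By the maximality of $w$,
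\begin{equation}\label{high}L_z\Phi'_w=0\quad(z\in\mathfrak n_+),\qquad R_z\Phi'_w=0\quad(z\in\mathfrak n_-).\end{equation}

\begin{Lemma}\label{nonzero}
The functional $\tphi$ is nonzero on some coloured monomial of weight $w$.
\end{Lemma}

\begin{proof}
Let $\mu\in\Lambda$ have hook lengths $w$. By Lemma~\ref{bar}(a), $\bar\phi$ is nonzero on an invariant of type $\mu$. By (B) and (C), this invariant is in the image of $\int_G$. So $\Phi'=\int_Gg^{-1}\Phi$ has a nonzero component of type $\mu$. This component is an invariant in a sum of copies of $\End(S_\mu V)$, so it is a scalar in each copy. Hence $\Phi'_w\ne0$.

The products (upper unipotent)$\,\cdot\,\cS\,\cdot\,$(lower unipotent) are dense in $\cX$. By \eqref{high}, the restriction of $\Phi'_w$ to $\cS$ is therefore nonzero. Thus $(\Phi',\Theta_0)_\cS\ne0$ for some Laurent monomial $\Theta_0$ in the entries, of left and right weight $w$. By \eqref{char}, each basis vector of $V$ occurs at least $h$ times as a row index in $\Theta_0$. So the exponents of $B_i$ and $C_i$ are at least $h-k-1$, and $\Theta_0$ is a polynomial. By the Fubini formula, $\tphi(\int_H\Theta_0)\ne0$. Average also over $\GL(V_0)$, and apply (A).
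\end{proof}

Suppose, contrary to Proposition~\ref{gap}, that $w_i-w_{i+1}\le3$. To shorten formulas, we write the indices $i$ and $i+1$ as $1$ and $2$. Let $w^-$ be obtained from $w$ by lowering $w_1$ and raising $w_2$ by one.

For $t=1,2$, let $T_t$ be the operator that sums, over all pairs of factors whose row indices are in $V_t$, the transposition of these indices. It is half the quadratic Casimir operator of $\GL(V_t)$ acting on the left. On the type given by a hook $(\alpha|\beta)$, it acts as the sum of contents $(\alpha-\beta)(\alpha+\beta+1)/2$. On functions of left weight $v$, put
\[D=\frac{2T_1}{v_1}-\frac{2T_2}{v_2},\qquad Q=D^2-(w_1-w_2-2)^2.\]
For an even matrix $z$ with rows in $V_2$ and columns in $V_1$, define a derivation $\delta_z$ of functions on $\cS$ by
\[\delta_zX=0,\qquad\delta_zy_s=zy_s-y_sX_2^{-1}zX_1.\]

\begin{Lemma}\label{rel}
Let $\Phi'\in\cM$, and let $\Theta\in\C[\cS]\otimes U$ have right weight $w$.

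{\rm(a)} If $\Theta$ has left weight $w$, then $(\Phi',Q\Theta)_\cS=0$.

{\rm(b)} If $\Theta$ has left weight $w^-$, then $(\Phi',\delta_zQ\Theta)_\cS=0$.
\end{Lemma}

\begin{proof}
Only $\Phi'_w$ matters, so we need only consider the $\mu$ with hook lengths $w$. For these, $(\alpha_1-\alpha_2,\beta_1-\beta_2)$ is $(1,1)$, $(2,1)$ or $(1,2)$. We read off the $H$-types in $S_\mu V$ from \eqref{char}, using that the hook $(\alpha|\beta)$ has character $x^\alpha y^\beta(x+y)$.

In weight $w$, the only type is $\bigotimes_t(\alpha_t|\beta_t)$. On it, $D$ equals $0$, $1$ or $-1$ respectively. So $Q=0$ there, which proves (a).

The types of weight $w^-$ arise by moving one box from the first of our two hooks to the second. A move from arm to leg, or from leg to arm, leaves $D$ unchanged. The move from arm to arm occurs only if $\alpha_1-\alpha_2\ge2$, and then it changes $D$ from $1$ to $-1$. The move from leg to leg occurs only if $\beta_1-\beta_2\ge2$, and then it changes $D$ from $-1$ to $1$. So $Q=0$ in weight $w^-$ as well, whence $(L_z\Phi'_w,Q\Theta)_\cS=0$.

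At a point of $\cS$, put $z'=X_2^{-1}zX_1\in\mathfrak n_-$. By \eqref{high}, we have $L_z\Phi'_w=(L_z-R_{z'})\Phi'_w$ at that point. The vector field $L_z-R_{z'}$ does not move $X$, and it acts on the $y_s$ as $\delta_z$. So $(L_z\Phi'_w,Q\Theta)_\cS=-(\Phi'_w,\delta_zQ\Theta)_\cS$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Call a product of blocks of letters, with matching colours, a \emph{path}. By Lemmas~\ref{dec} and \ref{nonzero}, $\tphi$ is nonzero on a single coloured supertrace of weight $w$. Both colours $1$ and $2$ occur in it. So it can be written as
\begin{equation}\label{word}\str(X_1^{p+1}YX_2^{q+1}Y'),\end{equation}
where the paths $Y$ and $Y'$ begin and end with $y$'s, and $Y$ contains no slot of colour $1$ or $2$. By (iii), we may assume that all exponents in nonzero colours are at least $2$. Put
\[\Psi=\str(X_1^pYX_2^qY').\]

Adjoin odd scalars $\zeta_1,\zeta_2$, and put $Z_t=\zeta_tX_t$. This is an even matrix, and it anticommutes with $X_t$. Let $\gamma_t=L_{Z_t}$. Thus $\gamma_t$ sums over all ways of inserting $Z_t$ in front of a letter whose rows are in $V_t$. By the definition of $T_t$,
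\[T_t(\str(Z_t)\,\Theta)=\str(Z_t)\,T_t\Theta+\gamma_t\Theta.\]
Consequently, for a nonzero constant $c'$,
\begin{equation}\label{Q}
Q\left(\str(Z_1)\str(Z_2)\,\Theta\right)=c'\gamma_1\gamma_2\Theta+(\text{terms with a factor $\vartheta_1$ or $\vartheta_2$}).
\end{equation}
If $\Theta$ is a coloured monomial, or a path times a coloured monomial, then the cofactors of $\vartheta_1$ and $\vartheta_2$ are combinations of expressions of the same form. For $\Theta=\Psi$, Lemmas~\ref{rel}(a) and \ref{dec} give
\begin{equation}\label{e0}\tphi(\gamma_1\gamma_2\Psi)=0.\end{equation}

Next, let $\Omega$ be a matrix of functions with rows in $V_2$ and columns in $V_1$. Define $\delta\Omega$ by applying $\delta_z$ to the entries of $\Omega$ and contracting $z$ with $\Omega$, with the usual signs. If $\Omega=A\Theta$ for a path $A$ and a coloured monomial $\Theta$, then
\[\delta\Omega=\delta_A\Theta+(\delta A)\Theta,\]
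and the last term is a combination of decomposable coloured monomials. (If $A$ is odd, we first multiply it by an odd scalar; this affects only overall signs.) Moreover, $\delta$ commutes with $\vartheta_t$ up to sign. We apply Lemma~\ref{rel}(b) and \eqref{Q} to the entries of such an $\Omega$. If these have the appropriate weights, then, by Lemma~\ref{dec}, we get
\begin{equation}\label{key}\tphi(\delta\gamma_1\gamma_2\Omega)=0.\end{equation}

Let $Y^{22}$ and $Y^{11}$ be obtained from $Y$ by changing the colour of its rows to $2$, or the colour of its columns to $1$, respectively. The weights are appropriate for
\[\Omega_1=X_2^qY'X_1^p\cdot\str(Y^{22}),\qquad\Omega_2=X_2^{q+1}Y'X_1^{p-1}\cdot\str(Y^{11}).\]
Since $Y$ has no slot of colour $1$ or $2$, we have
\[\delta_AY^{22}=AY,\qquad\delta_AY^{11}=-YX_2^{-1}AX_1.\]
So both $\delta\Omega_1$ and $\delta\Omega_2$ are $\pm\Psi$ modulo decomposable monomials. We now follow the inserted matrices $Z_t$. Let $\sigma_1$ denote insertion of $Z_1$ just before $Y$ in $\Psi$, and $\sigma_2$ insertion of $Z_2$ just after $Y$.

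Consider $\Omega_1$. The position just before $Y$ receives no $Z_1$. The position just after $Y$ receives $Z_2$ twice, once from the front of $Y^{22}$ and once from the front of the path. Every other position of colour $t$ receives $Z_t$ once. So \eqref{key} reads
\begin{equation}\label{e1}\tphi\left((\gamma_1-\sigma_1)(\gamma_2+\sigma_2)\Psi\right)=0.\end{equation}

Consider $\Omega_2$. The position in front of the last factor of $X_1^p$ receives no $Z_1$. Insertion there would be $-\sigma_1$, since $Z_1X_1=-X_1Z_1$. There is an additional insertion of $Z_2$ at the front of the path, and it equals $-\sigma_2$, since $X_2^{-1}Z_2X_2=-Z_2$. Every other position receives its $Z_t$ once. So \eqref{key} reads
\begin{equation}\label{e2}\tphi\left((\gamma_1+\sigma_1)(\gamma_2-\sigma_2)\Psi\right)=0.\end{equation}

Adding \eqref{e1} and \eqref{e2}, and using \eqref{e0}, we get $\tphi(\sigma_1\sigma_2\Psi)=0$. But $\sigma_1\sigma_2\Psi$ is $\pm\zeta_1\zeta_2$ times \eqref{word}. This contradiction completes the proof.
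\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finitely many bounded quantities have occurred above, so $a\ge(b+2)^c$ makes $a$ large if $c$ is big enough. Suppose that $M_{a,b}$ has an identity of degree less than $2ab+2a+b=r(2a+1)-1$. Then it has a multilinear one of degree $N-1$, where
\[N<r(2a+1)=N_0+r(r-1).\]
By Lemma~\ref{start}, we have $\cF\ne0$. Hence $N=N_0+e$ with $0\le e\le r^2$. Since $w_r\ge2h+1$, Proposition~\ref{gap} yields
\[N\ge w_1+\dots+w_r\ge r(2h+1)+2r(r-1)=r(2a+1),\]
a contradiction. The matching upper bound is Proposition~\ref{upper} below.
\end{proof}

The upper bound is Samoilov's theorem \cite{Sa}. We include a short proof in the present notation.

\begin{Pro}\label{upper}
For all $a\ge b$, the algebra $M_{a,b}$ has a nonzero identity of degree $2ab+2a+b$.
\end{Pro}

\begin{proof}
The word $y_1\cdots y_b$ has $r$ slots, counting those at both ends. Apply to it the operator
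\[\prod_su_s^h\prod_{s<t}(u_s-u_t)^2.\]
The result is a nonzero polynomial in $X,y_1,\dots,y_b$ of the required degree. A generic odd $X$ on $\C^{a|b}$ splits into $b$ blocks of size $1|1$ and one block of size $h|0$. The latter has odd entries, so, if $h>0$, its $2h$-th power vanishes by the Amitsur--Levitzki theorem. Among the $b+1$ slots, either one lies in this block, or two lie in the same block of size $1|1$. In the second case, (i) applies. So the polynomial vanishes, and its multilinearization is an identity of $M_{a,b}$.
\end{proof}

The Amitsur--Levitzki theorem also says that the multilinear identities of least degree are alternating. Proposition~\ref{alt}, with $e=r(r-1)$, gives an approximate analogue. For large $a$, every irreducible constituent of the module of multilinear identities of $M_{a,b}$ of least degree has all but boundedly many boxes in its first column.

Our proof needs an odd letter of very high degree. It does not decide Samoilov's conjecture when $a$ is small compared with $(b+2)^c$, and in particular it leaves the following case open.

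\begin{Prob}
Is $2a^2+3a$ the least degree of a polynomial identity of $M_{a,a}$ for every $a\ge1$?
\end{Prob}

\end{document}
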